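\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fg}{\mathcal{F}}
\newcommand{\gG}{\mathfrak{G}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Gabor frames for Herglotz functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belov, Kulikov and Lyubarskii that the Gabor system
$$\gG(g;\alpha,\beta)=\{e^{2\pi i\beta nt}g(t-\alpha m)\}_{m,n\in\Z}$$
with a Herglotz window $g$ is a frame in $L^2(\R)$ exactly when $\alpha\beta\le1$. Each pole of $g$ contributes an operator with positive real part, and these contributions add up. The proof gives explicit frame bounds and allows the poles to accumulate at the origin. By a separate argument we also shorten the proof of the same authors' theorem on irrational densities.
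\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns Gabor systems whose window is a rational function
\begin{equation}\label{window}
g(t)=\sum_{k=1}^N\frac{a_k}{t-iw_k},\qquad a_k\ne0,\quad \Re w_k\neq0 .
\end{equation}
If all $a_k$ and $w_k$ are positive, $g$ is called a \emph{Herglotz function}. Belov, Kulikov and Lyubarskii \cite{BKL} proved that such a window generates a frame over every rectangular lattice of density at least one.

A single pole is easy to handle. The difficulty with several poles is that lower frame bounds do not survive addition of windows. We replace the lower frame bound by a stronger inequality which is \emph{linear} in the window. This inequality has to be checked for one pole only, and there it follows by expanding a square.

\subsection{Gabor systems and the frame set}
For $g\in L^2(\R)$ and $\alpha,\beta>0$ put
$$g_{m,n}(t)=e^{2\pi i\beta nt}g(t-\alpha m),\qquad \gG(g;\alpha,\beta)=\{g_{m,n}\}_{m,n\in\Z}.$$
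This system is a \emph{frame} if there are $0<A\le B<\infty$ with
\begin{equation}\label{frame}
A\|f\|^2\le\sum_{m,n}|\langle f,g_{m,n}\rangle|^2\le B\|f\|^2,\qquad f\in L^2(\R).
\end{equation}
The pairs $(\alpha,\beta)$ for which this happens form the \emph{frame set} $\Fg(g)$. The classical density theorem \cite[Corollary 7.5.1]{Gro} says that, for every $g\in L^2(\R)$,
\begin{equation}\label{density}
\Fg(g)\subset\{(\alpha,\beta):\ \alpha\beta\le1\}.
\end{equation}
Like the earlier proofs, ours quotes \eqref{density}. It uses no other result on frames.

Complete descriptions of $\Fg(g)$ are rare. Janssen \cite{Jans} found the frame set of the one-sided exponential; after a Fourier transform this is the Herglotz case with $N=1$. For totally positive windows see \cite{GS,GRS} and the recent complete solution in \cite{PGLST}.

\subsection{Main result}
The theorem we prove is \cite[Theorem 1.1]{BKL}, with explicit constants added.

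\begin{theorem}\label{main}
Let $g$ be of the form \eqref{window} with $a_k>0$, $w_k>0$. Then
$$\Fg(g)=\{(\alpha,\beta):\ \alpha,\beta>0,\ \alpha\beta\le1\}.$$
For $\alpha\beta\le1$ and $q_k=e^{-2\pi w_k/\alpha}$, inequality \eqref{frame} holds with
\begin{equation}\label{bounds}
A=\frac{\pi^2}{\alpha}\Bigl(\sum_{k=1}^Na_kq_k\Bigr)^2,\qquad
B=\frac{4\pi^2}{\alpha}\Bigl\lceil\frac1{\alpha\beta}\Bigr\rceil\Bigl(\sum_{k=1}^N\frac{a_k}{1-q_k}\Bigr)^2 .
\end{equation}
\end{theorem}

\subsection{Earlier proofs}
The proof in \cite{BKL} uses interpolation in the Paley--Wiener space to arrive at a recurrence of order $N-1$ with variable coefficients. It then shows that products of Frobenius matrices with interlacing spectra decay exponentially. This takes a convexity reduction and a specially constructed norm.

The simplest proof known to us, and the closest to ours, is due to Belov and Kulikov \cite{BK}. They apply the Ron--Shen criterion \cite{RS}, extract a triangular submatrix, and multiply it by a bidiagonal matrix to make its rows diagonally dominant. Row dominance alone does not give a lower bound in $\ell^2$. They therefore prove a separate dominance theorem for matrices with exponential off-diagonal decay, by localizing a vector near its weighted maxima. Their theorem covers many monotone windows that we do not treat.

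Our proof starts in the same way. The periodization in Section \ref{Sid} is standard, and the truncation in Section \ref{step1} occurs in both \cite{BKL} and \cite{BK}. Fibre by fibre, the resulting operator $S$ is the triangular matrix of \cite{BK}. The new observation is that
\begin{equation}\label{idea}
\Re\langle Sf,f\rangle\ge c\|f\|^2,\qquad c>0 .
\end{equation}
Since $S$ is linear in the window, \eqref{idea} reduces to Lemma \ref{key} below. Its three-line proof takes the place of the Frobenius lemma of \cite{BKL}, and of both the dominance computation and the dominance theorem of \cite{BK}.

For $\alpha\beta=1$, inequality \eqref{idea} says that a Zak transform has positive real part. A condition of this kind is the hypothesis of \cite[Theorem 1.4]{BKL}, where it is used through the argument principle for $\alpha\beta$ close to $1$. Adding up operators with positive real part, and verifying positivity by an energy identity, are familiar devices in the theory of passive systems, see \cite{DV}.

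\subsection{Further results}
Nothing in this subsection is needed for Theorem \ref{main}.

\subsubsection*{Infinitely many poles}
By linearity, sums over poles may be replaced by integrals.

\begin{theorem}\label{measure}
Let $\mu\ne0$ be a positive measure on $(0,\infty)$ with $\int(1+w^{-1})\,d\mu(w)<\infty$, and let $g(t)=\int(t-iw)^{-1}d\mu(w)$. Then $\gG(g;\alpha,\beta)$ is a frame if and only if $\alpha\beta\le1$.
\end{theorem}

For $\mu$ supported away from $0$ this is proved in \cite{BK}. Otherwise the Fourier transform of $g$ does not decay exponentially, and the theorem of \cite{BK} does not apply.

\subsubsection*{Sharp constants}
A few more lines improve $A$ to a constant which is optimal on the critical hyperbola $\alpha\beta=1$, see Proposition \ref{sharp}.

\subsubsection*{Irrational densities}
The second principal result of \cite{BKL}, Theorem 1.2 there, also has a short proof.

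\begin{theorem}\label{irr}
Let $g$ be of the form \eqref{window}, with complex $a_k,w_k$ and pairwise distinct $\Re w_k$. Suppose that $m_0(\xi)=\sum_ka_ke^{2\pi w_k\xi}$ has no zeros on $(0,\infty)$. Then $\gG(g;\alpha,\beta)$ is a frame whenever $\alpha\beta<1$ and $\alpha\beta\notin\Q$.
\end{theorem}

Here we keep the plan of \cite{BKL} (see also \cite{BK2}): find one injective finite block by looking at the dominant exponent, and reach it from everywhere by an irrational rotation. The gain is that a passage to the limit replaces the long computation of determinants.

\subsection{The structure of the paper}
Sections \ref{Sid} and \ref{Sherg} contain the whole proof of Theorem \ref{main}. Section \ref{Sirr} is devoted to Theorem \ref{irr}, and Section \ref{Sother} to Theorem \ref{measure} and the sharp constants.

We use the Fourier transform $\hat f(t)=\int f(x)e^{-2\pi ixt}dx$ and write $h=1/\alpha$ throughout, so that $\alpha\beta\le1$ means $\beta\le h$. By $X\lesssim Y$ we mean $X\le CY$ with $C$ depending only on $g,\alpha,\beta$.

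\section{Frame identity}\label{Sid}

We recall the standard computation behind the Ron--Shen criterion.

\begin{proposition}\label{identity}
Let $g=2\pi i\hat\phi$, where $\phi$ is measurable and
$$W:=\sum_{j\in\Z}\ \sup_{0\le x<h}|\phi(x+jh)|<\infty.$$
For $f\in L^2(\R)$ and $n\in\Z$ define the $h$-periodic function
$$F_n(x)=\sum_{j\in\Z}\overline{\phi(x+jh)}\,f(x+jh+\beta n).$$
Then
\begin{equation}\label{id}
\sum_{m,n}|\langle\hat f,g_{m,n}\rangle|^2=4\pi^2h\sum_n\int_0^h|F_n(x)|^2dx\le4\pi^2h\lceil h/\beta\rceil W^2\|f\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
For fixed $j$, each real number lies in at most $\lceil h/\beta\rceil$ of the intervals $[0,h)+jh+\beta n$, $n\in\Z$. So the inequality in \eqref{id} follows from the triangle inequality in $\ell^2(\Z,L^2(0,h))$, applied to the sum over $j$.

The function $g_{m,-n}$ is the Fourier transform of $2\pi i\,e^{2\pi im(x-\beta n)/h}\phi(x-\beta n)$. By Plancherel's theorem,
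$$\langle\hat f,g_{m,-n}\rangle=-2\pi i\int_\R\overline{\phi(x)}f(x+\beta n)e^{-2\pi imx/h}dx=-2\pi i\int_0^hF_n(x)e^{-2\pi imx/h}dx .$$
Parseval's identity on $(0,h)$ gives the equality in \eqref{id}.
\end{proof}

\section{Frame bounds for Herglotz functions}\label{Sherg}

\subsection{One pole}
Let $U$ be the shift $Uf(y)=f(y+h)$, a unitary operator on $L^2(\R)$.

\begin{lemma}\label{key}
Let $0<q<1$, and let $p$ be a measurable function on $\R$ with $q\le p\le1$. For $f\in L^2(\R)$ put $u=\sum_{j\ge0}q^jU^jf$. Then
$$\Re\langle pu,f\rangle\ge\frac q2\|f\|^2 .$$
\end{lemma}

The lemma is proved in Section \ref{keyproof}, after the theorem has been derived from it.

\subsection{Proof of Theorem \ref{main}. Step 1. Truncation}\label{step1}
By \eqref{density} we may assume $\beta\le h$. Since $(t-iw)^{-1}=2\pi i\int_0^\infty e^{-2\pi wx}e^{-2\pi ixt}dx$ for $w>0$, we have $g=2\pi i\hat\phi$, where
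$$\phi(x)=\sum_{k=1}^Na_ke^{-2\pi w_kx}\quad(x\ge0),\qquad\phi(x)=0\quad(x<0).$$
Here $W=\sum_ka_k/(1-q_k)$, so \eqref{id} gives the upper bound in \eqref{bounds}.

Let $r(y)\in[0,\beta)$ be the remainder of $y\in\R$ modulo $\beta$, and put
$$Sf(y)=\sum_{j\ge0}\phi\bigl(r(y)+jh\bigr)f(y+jh).$$
As $\beta\le h$, we have $F_n(x)=Sf(x+\beta n)$ for $0\le x<\beta$. Hence
\begin{equation}\label{trunc}
\sum_n\int_0^h|F_n(x)|^2dx\ge\sum_n\int_0^\beta|Sf(x+\beta n)|^2dx=\|Sf\|^2 .
\end{equation}

\subsection{Step 2. Summation over the poles}
By the formula for $\phi$,
$$Sf=\sum_{k=1}^Na_kp_ku_k,\qquad\text{where}\quad p_k(y)=e^{-2\pi w_kr(y)},\quad u_k=\sum_{j\ge0}q_k^jU^jf .$$
Since $0\le r<h$, we have $q_k\le p_k\le1$. Lemma \ref{key} and the positivity of the $a_k$ give
\begin{equation}\label{sum}
\|Sf\|\,\|f\|\ge\Re\langle Sf,f\rangle=\sum_{k=1}^Na_k\Re\langle p_ku_k,f\rangle\ge\frac12\Bigl(\sum_{k=1}^Na_kq_k\Bigr)\|f\|^2 .
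\end{equation}
The Fourier transform is unitary, so \eqref{id}, \eqref{trunc} and \eqref{sum} yield the lower bound in \eqref{bounds}. \qed

\subsection{Proof of Lemma \ref{key}}\label{keyproof}
We have $u-f=qUu$. Taking the squared modulus of both sides, we get, almost everywhere,
$$2\Re(u\bar f)=|f|^2+|u|^2-q^2|Uu|^2 .$$
Multiply by $p$ and integrate. Since $q\le p\le1$ and $\|Uu\|=\|u\|$,
$$2\Re\langle pu,f\rangle\ge q\|f\|^2+q\|u\|^2-q^2\|u\|^2\ge q\|f\|^2 .$$
This proves the lemma, and with it Theorem \ref{main}. \qed

\section{Lattices of irrational density}\label{Sirr}

We now turn to Theorem \ref{irr}. Of the preceding sections only Proposition \ref{identity} is used.

\subsection{Preliminaries}
Replacing $g(t)$ by $g(\alpha t)$ preserves the hypotheses and changes $(\alpha,\beta)$ into $(1,\alpha\beta)$. So let $\alpha=h=1$ and $\beta\in(0,1)\setminus\Q$. We have $g=2\pi i\hat\phi$ with
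$$\phi(x)=\sum_{\Re w_k>0}a_ke^{-2\pi w_kx}\quad(x\ge0),\qquad\phi(x)=-\sum_{\Re w_k<0}a_ke^{-2\pi w_kx}\quad(x<0).$$
This function decays exponentially, so \eqref{id} gives the upper frame bound.

For $c\in\ell^2(\Z)$ put $H(t)=\sum_jc_j\phi(j-t)$. If $c_j=\overline{f(x+j)}$, then $H(\beta n-x)=\overline{F_n(x-\beta n)}$. Integrating over $x\in(0,1)$ and using \eqref{id} and the periodicity of $F_n$, we see that it suffices to prove
\begin{equation}\label{sampling}
\|c\|^2\lesssim\sum_{\lambda\in\Lambda}|H(\lambda)|^2\qquad\text{for all $c\in\ell^2(\Z)$ and all translates $\Lambda$ of $\beta\Z$}.
\end{equation}

The first expression for $\phi(x)$ minus the second equals $m_0(-x)$. Therefore
\begin{equation}\label{spline}
H(t)=\sum_{k=1}^Nv_ke^{2\pi w_kt}-\sum_{1\le j<t}c_jm_0(t-j),\qquad t>0,
\end{equation}
where $v_k=a_k\sum_{j\ge1}c_je^{-2\pi w_kj}$ if $\Re w_k>0$, and $v_k=-a_k\sum_{j\le0}c_je^{-2\pi w_kj}$ if $\Re w_k<0$.

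\begin{lemma}\label{block}
There are $L\in\N$ and an interval $I$ of positive length such that, for all $x\in I$ and all functions of the form \eqref{spline} with arbitrary $v_k,c_j\in\CC$,
$$\sum_{k=1}^N|v_k|\lesssim\sum_{\lambda\in(x+\beta\Z)\cap(0,L+1)}|H(\lambda)| .$$
\end{lemma}

\subsection{Proof of Theorem \ref{irr}}
Since $\beta$ is irrational, there is $R\in\N$ such that the points $1,\dots,R$ meet every arc of length $|I|$ of the circle $\R/\beta\Z$. Hence, for any translate $\Lambda$ of $\beta\Z$ and any $\nu\in\Z$, there is an integer $l\in[\nu-R,\nu-1]$ such that $\Lambda-l$ meets $I$. We claim that
\begin{equation}\label{local}
|c_\nu|\lesssim\sum_{\lambda\in\Lambda,\ |\lambda-\nu|\le R+L}|H(\lambda)| .
\end{equation}

Shifting $c$, $H$ and $\Lambda$ by $l$, we may assume $l=0$ and $1\le\nu\le R$. By Lemma \ref{block}, all $v_k$ are then bounded by a constant times the right-hand side of \eqref{local}. For $j=1,\dots,\nu$ in turn, evaluate \eqref{spline} at the point $\lambda\in\Lambda\cap(j+1-\beta,j+1]$ and solve for $c_j$. Since $|m_0|$ is bounded away from zero on $[1-\beta,1]$, we get
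$$|c_j|\lesssim|H(\lambda)|+\sum_{k=1}^N|v_k|+\sum_{1\le s<j}|c_s| .$$
After at most $R$ steps we reach \eqref{local}. Squaring \eqref{local} and summing over $\nu$ gives \eqref{sampling}. \qed

\subsection{Proof of Lemma \ref{block}. Step 1}
Let $w_1$ have the largest real part among the $w_k$. Fix $\Lambda_0=x_0+\beta\Z$ containing no integers. For $L\in\N$ and $z\in\CC$ let $M(z)$ be the matrix which sends $(v_1,\dots,v_N,c_1,\dots,c_L)$ to the vector with entries
$$\sum_{k=1}^Nv_ke^{2\pi w_k\lambda}-\sum_{1\le j<\lambda}c_je^{-2\pi w_1z}m_0(\lambda+z-j),\qquad\lambda\in\Lambda_0\cap(0,L+1).$$
For small real $z$, each $\lambda+z$ lies between the same consecutive integers as $\lambda$. For such $z$, the matrix $M(z)$ sends the vector with coordinates $v_ke^{2\pi w_kz}$, $c_je^{2\pi w_1z}$ to $\{H(\lambda+z)\}_\lambda$. By continuity, it is enough to find $L$ such that $M(z)$ is injective for some arbitrarily small real $z$; then $I$ is a short interval around $x_0+z$.

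The entries of $M(z)$ are entire functions, and $M(z)$ has a limit $M_\infty$ as $z\to+\infty$. If $M_\infty$ is injective, then some minor of $M(z)$ of order $N+L$ is not identically zero, and so has only isolated zeros. It remains to make $M_\infty$ injective.

\subsection{Step 2}
The kernel of $M_\infty$ is given by the equations
\begin{equation}\label{kernel}
v_1+\sum_{k\ge2}v_ke^{2\pi(w_k-w_1)\lambda}=a_1\sum_{1\le j<\lambda}c_je^{-2\pi w_1j},\qquad\lambda\in\Lambda_0\cap(0,L+1).
\end{equation}
If no integer separates $\lambda$ and $\lambda+\beta$, the difference of the two corresponding equations is
\begin{equation}\label{pair}
\sum_{k\ge2}v_k\bigl(e^{2\pi(w_k-w_1)\beta}-1\bigr)e^{2\pi(w_k-w_1)\lambda}=0 .
\end{equation}
Since $\beta<1$, there are arbitrarily large $\lambda\in\Lambda_0$ of this kind. The numbers $\Re w_k$ are distinct, so the factors in brackets are non-zero, and one term of \eqref{pair} dominates the others for large $\lambda$ unless $v_2=\dots=v_N=0$. Thus the equations \eqref{pair}, taken for all such $\lambda>0$, force $v_2=\dots=v_N=0$. They are linear equations in finitely many unknowns, so finitely many of them already do. Choose $L$ so that the corresponding points $\lambda,\lambda+\beta$ lie in $(0,L+1)$.

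Each of the intervals $(0,1),(1,2),\dots,(L,L+1)$ meets $\Lambda_0$. So \eqref{kernel} now gives successively $v_1=0$, $c_1=0,\dots,c_L=0$. \qed

\section{Other results}\label{Sother}

\subsection{Proof of Theorem \ref{measure}}
Put $\phi(x)=\int e^{-2\pi wx}d\mu(w)$ for $x\ge0$, $\phi(x)=0$ for $x<0$, and $q_w=e^{-2\pi wh}$. Then
$$W=\int\frac{d\mu(w)}{1-q_w}\le\int\Bigl(1+\frac1{2\pi wh}\Bigr)d\mu(w)<\infty,$$
and $g=2\pi i\hat\phi$ by Fubini's theorem. Repeat Section \ref{Sherg}, with the sums weighted by $a_k$ replaced by integrals against $\mu$. The change in the order of integration in \eqref{sum} is allowed because
$$\int\sum_{j\ge0}q_w^j\langle U^j|f|,|f|\rangle\,d\mu(w)\le W\|f\|^2 .$$
We obtain the lower frame bound $\pi^2h\bigl(\int q_w\,d\mu(w)\bigr)^2>0$. \qed

\medskip
For example, $d\mu=4\pi^2we^{-2\pi w}dw$ gives $\phi(x)=(1+x)^{-2}$ for $x\ge0$.

\subsection{Sharp constants}
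For $N=1$ frame bounds were studied in \cite{Jans,BKL2}. For general $N$ we have the following refinement of \eqref{bounds}.

\begin{proposition}\label{sharp}
In Theorem \ref{main} one may take
$$A=\frac{4\pi^2}{\alpha}\Bigl(\sum_{k=1}^N\frac{a_ke^{-2\pi w_k\beta}}{1+q_k}\Bigr)^2 .$$
If $\alpha\beta=1$, this $A$ and the constant $B$ in \eqref{bounds} are optimal.
\end{proposition}

\begin{proof}
Fix $k$ and omit it from the notation of Section \ref{Sherg}. Put $b=e^{-2\pi w\beta}$. Then $q\le b\le p\le1$, so $0\le p-b\le b(1-q)/q$. Let $s=u+Uu$. From $f=u-qUu$ we get
$$(1+q)u=f+qs,\qquad\Re\langle s,f\rangle=\frac{1-q}2\|s\|^2 .$$
Hence the function $E=(1+q)\Re(u\bar f)=|f|^2+q\Re(s\bar f)$ satisfies
$$\int E=\|f\|^2+\frac{q(1-q)}2\|s\|^2,\qquad E\ge-\frac{q^2}4|s|^2 .$$
It follows that
$$(1+q)\Re\langle pu,f\rangle=b\int E+\int(p-b)E\ge b\|f\|^2+\frac{bq(1-q)}4\|s\|^2\ge b\|f\|^2 .$$
Using this in \eqref{sum} instead of Lemma \ref{key} gives the stated $A$.

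If $\beta=h$, then \eqref{trunc} is an equality, and $S$ acts as a convolution on each coset $x+h\Z$. So $S$ is unitarily equivalent to multiplication by the continuous function
$$\sum_{k=1}^N\frac{a_ke^{-2\pi w_kx}}{1-q_kz},\qquad0\le x\le h,\quad|z|=1 .$$
Its values at $(x,z)=(h,-1)$ and $(0,1)$ show that $A$ and $B$ cannot be improved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} Yu.~Belov, A.~Kulikov, \emph{Gabor frames for functions supported on a semi-axis}, arXiv:2505.14207.

\bibitem{BK2} Yu.~Belov, A.~Kulikov, \emph{Frames for compactly supported functions with irrational density}, arXiv:2512.04594.

\bibitem{BKL} Yu.~Belov, A.~Kulikov, Yu.~Lyubarskii, \emph{Gabor frames for rational functions}, Invent. Math. \textbf{231} (2023), 431--466. Theorem numbers refer to the version of March 2021, arXiv:2103.08959.

\bibitem{BKL2} Yu.~Belov, A.~Kulikov, Yu.~Lyubarskii, \emph{Gabor frame operator for the Cauchy kernel}, arXiv:2212.08915.

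\bibitem{PGLST} J.~de Dios Pont, K.~Gr\"ochenig, L.~Liehr, I.~Shafkulovska, M.~A.~Taylor, \emph{Gabor frames of totally positive functions: a complete characterization}, arXiv:2608.04992.

\bibitem{DV} C.~A.~Desoer, M.~Vidyasagar, \emph{Feedback Systems: Input--Output Properties}, Academic Press, New York, 1975.

\bibitem{Gro} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{GRS} K.~Gr\"ochenig, J.~L.~Romero, J.~St\"ockler, \emph{Sampling theorems for shift-invariant spaces, Gabor frames, and totally positive functions}, Invent. Math. \textbf{211} (2018), 1119--1148.

\bibitem{GS} K.~Gr\"ochenig, J.~St\"ockler, \emph{Gabor frames and totally positive functions}, Duke Math. J. \textbf{162} (2013), 1003--1031.

\bibitem{Jans} A.~J.~E.~M.~Janssen, \emph{Some Weyl--Heisenberg frame bound calculations}, Indag. Math. \textbf{7} (1996), 165--182.

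\bibitem{RS} A.~Ron, Z.~Shen, \emph{Weyl--Heisenberg frames and Riesz bases in $L_2(\R^d)$}, Duke Math. J. \textbf{89} (1997), 237--282.

\end{thebibliography}

\end{document}
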